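# Strategyproof Facility Location with Constant Approximation and No Imposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a mechanism without money for metric facility location with uniform opening costs. It is group strategyproof for every outcome of its random choices and has approximation ratio below 2.83. The best previous guarantee in the standard nearest-facility model was $O(\log n)$, and only on the line. Constant ratios were known only when agents could be forced to use particular facilities.

We also prove, for every $k$, that a strategyproof mechanism with $O(k)$ facilities can approximate the optimal $k$-facility cost within a constant. In any metric space, $6k+3$ facilities in expectation give ratio 3. On the line, $O(k)$ facilities give ratio 2.01, and both bounds hold in every outcome.

The starting point is the time-penalized distance that Peng and Tang introduced for random-order online facility location.

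## 1. Background and results

There are $n$ agents with private locations $x_1,\dots,x_n$ in a metric space $(M,d)$. A mechanism maps their reports to a random set $S$ of facilities. Agent $i$ has cost $d(x_i,S)$, and there are no payments.

A mechanism is **strategyproof** if no agent can lower her expected cost by misreporting. It is **universally group strategyproof** if, for every outcome of its random choices, no coalition can misreport so that all its members strictly gain.

We consider two standard benchmarks:
$$
\mathrm{OPT}=\min_S\Big(|S|+\sum_i d(x_i,S)\Big),\qquad
\mathrm{OPT}_k=\min_{|S|\le k}\sum_i d(x_i,S).
$$
In the first, the common opening cost is scaled to 1.

### Best previous results

**Opening costs.** Fotakis and Tzamos [3] showed that Meyerson's online algorithm [10] gives a strategyproof 8-approximation in the *winner-imposing* model. There, an agent who receives a facility at her report must use it. Without imposition, they obtained a deterministic group-strategyproof $O(\log n)$-approximation on the line. To my knowledge, the existence of a constant-factor mechanism without imposition has remained open, even on the line.

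**A budget of $k$ facilities.** Lu, Sun, Wang and Zhu [7] gave a 4-approximation for $k=2$ in every metric space and asked about constant ratios for larger $k$. Ma and Peng [8] improved this to $11/3$ in Ptolemaic spaces, and Jia [6] to about 3.519 on the line.

For $k=3$ on the line, Aziz, Mackenzie and Suzuki [1] obtained ratio 8, and Jia [6] obtained ratio 6. Both papers show that their mechanisms are manipulable for $k\ge4$. For general $k$, the best ratio on the line is $n$ [4], while imposition allows $4k$ in any metric [3]. I know of no previous ratio independent of $n$ for $k\ge4$ without imposition, even if $O(k)$ facilities are allowed.

### New results

The first theorem settles the constant-approximation question for uniform opening costs. It allows both the mechanism and the optimum to be restricted to a set $\mathcal F\subseteq M$ of sites. We assume that closed bounded subsets of $\mathcal F$ are compact, which covers finite metrics, finite networks and $\mathbb R^d$.

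**Theorem 1.** There is a universally group-strategyproof mechanism whose expected opening plus connection cost is at most $2.83\,\mathrm{OPT}$ if $\mathcal F=M$, and at most $3.8\,\mathrm{OPT}$ for general $\mathcal F$.

The other two theorems answer the $k$-facility question with a constant-factor increase in the budget.

**Theorem 2.** For every metric space and all integers $k\ge1$ and $\ell\ge k+2$, there is a strategyproof mechanism with
$$
\mathbb E|S|\le3\ell,\qquad
\mathbb E\sum_i d(x_i,S)\le\Big(2+\frac{k}{\ell-k-1}\Big)\mathrm{OPT}_k .
$$
In particular, $6k+3$ facilities in expectation give ratio 3.

**Theorem 3.** There is an absolute constant $C$ such that, for every $k$, a strategyproof mechanism on the line always opens at most $Ck$ facilities and always has connection cost at most $2.01\,\mathrm{OPT}_k$.

The constant $C$ is very large, and I have not optimized it. The problem with exactly $k\ge4$ facilities is not resolved here.

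### The idea

Peng and Tang [12], building on Huang and Jiang [5], compare facilities by distance plus an opening penalty proportional to arrival time. The first of $m$ agents in a cluster arrives at time about $1/m$, so her penalty is automatically of the right size for that cluster.

For incentives, the useful point is that the mechanism can draw these times itself. It then has an estimate of cluster size that no report can change.

In Sections 2 and 3, the agents receive independent rate-one exponential clocks $T_i$, which we may assume are distinct. "Earlier" means having a smaller clock.

Consider a cluster $A$ of $m$ agents with center $z$, and put $R_A=\sum_{j\in A}d(x_j,z)$. Its earliest agent $p$ is uniform in $A$. Her clock is exponential with rate $m$ and is independent of her identity. The triangle inequality gives
$$
\mathbb E\sum_{j\in A}d(x_j,x_p)\le2R_A. \tag{1}
$$

## 2. Opening costs: proof of Theorem 1

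We apply the time cutoff to the sites, and give each agent her best site among those that pass it. Fix $\mu>0$.

**Mechanism 1.** Start with $S=\varnothing$, where $d(\cdot,\varnothing)=\infty$. Process the agents in clock order. Agent $i$ faces the menu
$$
X_i=\{y\in\mathcal F:\ d(y,S)\ge T_i/\mu\}.
$$
If $X_i$ contains a site strictly closer to her report than $S$ is, open a site of $X_i$ nearest to her report.

### Incentives

Fix the clocks, and let $S_i$ be the open set just before $i$'s turn. Both $S_i$ and $X_i$ depend only on earlier reports.

The menus shrink, because $S$ and the clock both grow. So every facility opened from $i$'s turn onward lies in $X_i$. Whatever she and the later agents report, her final cost is at least $d(x_i,S_i\cup X_i)$. Reporting truthfully achieves this cost.

Hence the earliest member of a coalition cannot strictly gain.

### Cost

Suppose agent $j$, at distance $D$ from the current set $S$, opens a site $y$. If $D$ is finite, then $T_j/\mu\le d(y,S)\le d(y,x_j)+D<2D$. Thus
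$$
j\text{ opens a facility only if }T_j<2\mu D. \tag{2}
$$

Fix an optimal cluster $A$ of size $m$. Condition on its earliest agent $p$ and on all clocks outside $A$. Then $T=T_p$ is still exponential with rate $m$. Let $b$ be a site nearest to $x_p$, and put $a=d(x_p,b)$.

Let $S(t)$ be the set opened before time $t$ when only the agents outside $A$ participate. This run agrees with the real run until time $T$. The distance $d(b,S(t))$ is nonincreasing in $t$. Define
$$
s=\sup\{t:\ d(b,S(t))\ge t/\mu\}.
$$
If $T<s$, then $b$ is in $p$'s menu. If $T>s$, then $p$ is already within $a+s/\mu$ of an open facility. So, almost surely, after $p$'s turn every $j\in A$ has a facility within distance
$$
B_j=a+d(x_j,x_p)+\frac s\mu\mathbf 1_{T>s}. \tag{3}
$$

Put $\xi=ms$. If $s=\infty$, read the formulas below as limits. By (2), agent $p$ opens only if $T<2s+2\mu a$. This has probability at most
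$$
1-e^{-2\xi}+2\mu ma. \tag{4}
$$

Given $T$, the clock of any other $j\in A$ is $T$ plus a rate-one exponential. By (2), she opens with conditional probability at most
$$
(2\mu B_j-T)^+\le2\mu\big(a+d(x_j,x_p)\big)+(2s-T)^+\mathbf 1_{T>s}. \tag{5}
$$
Direct integration gives
$$
m\,\mathbb E\big[(2s-T)^+\mathbf 1_{T>s}\big]=e^{-\xi}(\xi-1+e^{-\xi}).
$$

Let $\beta=1+1/\mu$. Adding (3), (4) and (5) over the cluster, its conditional expected opening plus connection cost is at most
$$
1+e^{-\xi}(\beta\xi-1)+(1+2\mu)\Big(ma+\sum_{j\in A}d(x_j,x_p)\Big).
$$
The maximum of $e^{-\xi}(\beta\xi-1)$ is $\beta e^{-1-1/\beta}$. Also $\mathbb E[ma]\le R_A$, and $a=0$ when $\mathcal F=M$.

The optimum pays $1+R_A$ for this cluster. By (1), the approximation ratio is therefore at most
$$
\max\{1+\beta e^{-1-1/\beta},\ \gamma(1+2\mu)\},
$$
where $\gamma=2$ if $\mathcal F=M$, and $\gamma=3$ in general.

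For $\gamma=2$ and $\mu=0.206$, the two terms are at most $2.816$ and $2.824$. For $\gamma=3$ and $\mu=2/15$, they are at most $3.79$ and $3.8$. ∎

## 3. Any metric space: proof of Theorem 2

With a budget, no opening cost is given. The penalty must be computed from the reports, and agents may try to manipulate it. We choose it so that an agent changes the outcome only when she herself receives a facility.

Say that agent $l$ **dominates** agent $j$ at price $f\ge0$ if
$$
T_l<T_j\quad\text{and}\quad d(x_j,x_l)+fT_l\le fT_j .
$$
Domination is transitive, and it persists when $f$ increases.

**Mechanism 2.** Compute
$$
f=\max_{W\subseteq[n],\ |W|=\ell}\ \min_{\substack{j,l\in W\\ j\ne l}}\frac{d(x_j,x_l)}{T_j+T_l},
$$
with $f=0$ if $n<\ell$. Open a facility at the report of every agent who is undominated at price $f$. Call these agents *selected*.

At a fixed price, this is a Johnson–Mehl type of clustering, related to the shifted-distance clustering of Miller, Peng and Xu [11].

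Define the minimum penalized distance
$$
\varphi(z)=\min_j\big(d(z,x_j)+fT_j\big).
$$
It is 1-Lipschitz. The earliest minimizer is undominated, so
$$
d(z,S)\le\varphi(z). \tag{6}
$$

The case $n=1$ is trivial, so assume $n\ge2$. A subscript $-i$ refers to the run without agent $i$, with the other clocks unchanged.

**Lemma 4.** Suppose $i$ reports $y$. She is selected if and only if she is undominated at price $f_{-i}$. If she is selected, then $S\subseteq S_{-i}\cup\{y\}$. Otherwise $S=S_{-i}$.

*Proof.* We have $f\ge f_{-i}$. So every agent dominated at price $f_{-i}$ is still dominated at price $f$. This proves the inclusion and the "only if" direction.

Now suppose $l$ dominates $i$ at price $f$. We claim that $f=f_{-i}$. Otherwise $f>0$, and a maximizing set $W$ contains $i$. It does not contain $l$, because
$$
d(y,x_l)\le f(T_i-T_l)<f(T_i+T_l).
$$
For each $j\in W\setminus\{i\}$,
$$
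d(x_l,x_j)\ge f(T_i+T_j)-f(T_i-T_l)=f(T_l+T_j).
$$
Replacing $i$ by $l$ in $W$ gives $f_{-i}\ge f$, a contradiction.

Thus $i$ is dominated at price $f_{-i}=f$. Every agent she dominates is also dominated by $l$, so $S=S_{-i}$. ∎

### Incentives

Fix the other agents' reports and clocks. Let $x$ be $i$'s true location, and put $D=d(x,S_{-i})$. If $D=0$ or $f_{-i}=0$, Lemma 4 shows that truthful reporting costs zero. Assume that both are positive.

By Lemma 4, a report $y$ is selected with probability
$$
P(y)=1-\exp\big(-\varphi_{-i}(y)/f_{-i}\big).
$$
Put $\delta=d(x,y)$. The truthful expected cost is $D-P(x)D$. The expected cost of reporting $y$ is at least $D-P(y)(D-\delta)^+$.

By (6),
$$
\varphi_{-i}(y)\le\varphi_{-i}(x)+\delta\le(1+\delta/D)\varphi_{-i}(x).
$$
Concavity of $1-e^{-t}$ gives $P(y)\le(1+\delta/D)P(x)$. Finally $(1+\delta/D)(D-\delta)^+\le D$, the inequality that also underlies [7]. So the misreport does not help.

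### Number of facilities

Call $i$ *strong* if $d(x_i,x_l)>f_{-i}(T_i+T_l)$ for every earlier agent $l$.

There are at most $\ell$ strong agents. Otherwise, remove the strong agent $i$ with the least $f_{-i}$. Any $\ell$ of the remaining strong agents have all pairwise ratios $d(x_j,x_l)/(T_j+T_l)$ above $f_{-i}$. This contradicts the definition of $f_{-i}$.

Now fix all clocks except $T_i$. If $f_{-i}=0$, being strong is the same as being selected. Otherwise, suppose $3f_{-i}T_i<\varphi_{-i}(x_i)$. Then every earlier $l$ satisfies
$$
d(x_i,x_l)>f_{-i}(3T_i-T_l)>f_{-i}(T_i+T_l),
$$
so $i$ is strong. Since $1-e^{-t/3}\ge(1-e^{-t})/3$, we obtain
$$
\Pr[i\text{ is selected}]\le3\Pr[i\text{ is strong}].
$$
Summing over $i$ gives $\mathbb E|S|\le3\ell$.

### Connection cost

Let $r_j$ be agent $j$'s distance to her center in an optimal $k$-facility solution. Put $q=\ell-k\ge2$. Let $G$ be the $q$-th largest of the numbers $r_j/T_j$, with $G=0$ if fewer than $q$ of them are positive.

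We claim that $f\le G$. Suppose $f>0$, and let $W$ be a maximizing set. By the triangle inequality, each optimal cluster contains at most one member of $W$ with $r_j<fT_j$. So at least $q$ members satisfy $r_j/T_j\ge f$.

For $r_j>0$, regard $T_j/r_j$ as the first point of a Poisson process of rate $r_j$, independently for each $j$. The union of these processes has rate $\mathrm{OPT}_k$, and $1/G$ is at least its $q$-th point. That point has a gamma distribution, which gives
$$
\mathbb EG\le\frac{\mathrm{OPT}_k}{q-1}.
$$

For an optimal cluster $A$ with earliest agent $p$, (6) gives
$$
\sum_{j\in A}d(x_j,S)\le\sum_{j\in A}d(x_j,x_p)+|A|\,G\min_{j\in A}T_j .
$$
Harris's inequality [2] says that a nonincreasing and a nondecreasing function of independent variables are nonpositively correlated. Hence $\mathbb E[G\min_{j\in A}T_j]\le\mathbb EG/|A|$.

By (1), the total expected cost is at most $2\,\mathrm{OPT}_k+k\,\mathbb EG$, as required. ∎

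## 4. A hard budget on the line: proof of Theorem 3

At a fixed price $f>0$, the penalized distance satisfies
$$
\Pr[\varphi(z)>h]=\exp\Big(-\frac1f\sum_j(h-d(z,x_j))^+\Big).
$$
To control the number of facilities in every outcome, we replace $\varphi(z)$ by the value of $h$ at which this sum equals $f$. This is the radius of Mettu and Plaxton [9]. Each agent receives fractional facility mass proportional to her radius, and we round the masses by systematic sampling.

An agent can now affect the price without receiving a facility. We handle this by using two differently skewed distances, one for the radii and one for the price. They ensure that a small lie which lowers the price also loses the liar much of her own benefit.

### 4.1 The mechanism

Put $L=10^4$ and $K=10^{10}$, and define
$$
\rho(z,z')=100(z-z')^++(z'-z)^+,\qquad
c(z,z')=10(z-z')^++(z'-z)^+ .
$$
Both satisfy the directed triangle inequality. Write $c(z,Z)=\min_{z'\in Z}c(z,z')$.

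**Mechanism 3.** If there are fewer than $2k$ distinct reports, open them all. Otherwise:

1. Compute
$$
\Phi=\min_{Z\subset\mathbb R,\ 1\le|Z|<2k}\frac{\sum_jc(x_j,Z)}{2k-|Z|},\qquad F=\Phi/L .
$$
2. Define $v(z)>0$ by $\sum_j(v(z)-\rho(z,x_j))^+=F$. Place mass $y_j=Kv(x_j)/F$ at each report $x_j$.
3. Lay out consecutive half-open segments of lengths $y_j$, in the order of the reports. Draw $U$ uniformly from $[0,1)$. Open $x_j$ if its segment meets $U+\mathbb Z$.

An interval of the line with mass $m$ contains a facility with probability $\min(1,m)$. If $m\ge1$, it contains one in every outcome.

The minimum in step 1 is positive and is attained by a set of reports. By the definition of $\Phi$,
$$
\text{every minimizer }Z\text{ also minimizes }\ \Phi|Z|+\sum_jc(x_j,Z)\ \text{ over all finite nonempty sets.} \tag{7}
$$

Let $B(z)=\{j:\rho(z,x_j)<v(z)\}$. The definition of $v$ gives
$$
v(z)=\min_{\varnothing\ne B\subseteq[n]}\frac{F+\sum_{j\in B}\rho(z,x_j)}{|B|}, \tag{8}
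$$
with the minimum attained at $B(z)$. Consequently,
$$
|B(z)|\ge F/v(z),\qquad v(z)\le\rho(z,z')+v(z'). \tag{9}
$$

### 4.2 Cost and number of facilities

Let $r(z)$ be the least $r\ge0$ such that $[z-r,z+r]$ has mass at least 1. This function is 1-Lipschitz.

By (9), $\sum_{j\in B(z)}v(x_j)\ge F$. So there is mass at least $K$ within distance $v(z)$ of $z$, and $r(z)\le v(z)$. It follows that $v(x_j)\ge r(z)-|z-x_j|$ for every $j$. Since the open interval of radius $r(z)$ has mass less than 1,
$$
\sum_j\big(r(z)-|z-x_j|\big)^+\le F/K. \tag{10}
$$

For an optimal cluster $A$ with center $z$, (10) gives $|A|\,r(z)\le R_A+F/K$. There is always a facility within $r(z)$ of $z$. Also $\Phi\le10\,\mathrm{OPT}_k/k$. Hence the connection cost is always at most
$$
2\,\mathrm{OPT}_k+kF/K\le2.01\,\mathrm{OPT}_k .
$$

To count facilities, cluster the agents by a minimizer $Z$ from step 1. Apply (8) at each $x_j$, taking $B$ to be her cluster. Since $\rho(z,z')+\rho(z',z)=101|z-z'|$,
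$$
\sum_jv(x_j)\le|Z|F+101\sum_jc(x_j,Z)\le2k(1+101L)F .
$$
So at most $\lceil\sum_jy_j\rceil\le3\cdot10^{16}k$ facilities open.

### 4.3 Reducing strategyproofness to one inequality

Fix agent $i$ with true location $x$, and fix the other reports. Let $F$, $v=v(x)$ and $r=r(x)$ be the values under truthful reporting.

We may assume that her truthful expected cost is positive. Then steps 1–3 are used, $r>0$ and $y_i<1$. Put $h_j=(r-|x_j-x|)^+$, so that $h_i=r$. We have
$$
0<r\le v<F/K,\qquad Q:=\sum_jh_j\le F/K. \tag{11}
$$

No report of hers can produce fewer than $2k$ distinct reports. Otherwise the other reports would form a set $Z$ of size $2k-1$. We would then have $F\le10\,d(x,Z)/L\le d(x,Z)$, and hence $v=F$, contradicting (11).

Let $\Phi(u)$ be the value in step 1 when she reports $u$. For any $F'>0$, compute the masses with report $u$ and parameter $F'$, and set
$$
W(u,F')=y_i\,(r-|u-x|)^++\sum_{j\ne i}y_jh_j .
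$$
Under these masses, her expected cost is
$$
\int_0^\infty\big(1-\operatorname{mass}[x-t,x+t]\big)^+dt\ \ge\ r-W(u,F').
$$
Equality holds at $(u,F')=(x,F)$. In particular, $W(x,F)\le r$.

Fix a misreport $x'$, and put $F'=\Phi(x')/L$. We must show that $W(x',F')\le W(x,F)$. By (8),
$$
W(x',F')\le\max(1,F/F')\,W(x',F).
$$
It therefore suffices to prove
$$
F'\ge F/2\quad\text{and}\quad W(x',F)\le W(x,F)-\frac{2r\,(F-F')^+}{F}. \tag{12}
$$
Write $x'=x+\sigma\delta$, where $\sigma\in\{-1,1\}$ and $\delta>0$.

### 4.4 Large lies: $\delta\ge r/2$

**The price.** Suppose $F'<F$. Let $Z'$ be a minimizer for the misreported profile, and put $D=d(x,Z')$.

By (9) and (11), at least $F/(2v)$ other agents lie within distance $v$ of $x$. Adding $x$ to $Z'$ saves each of them at least $D-11v$ in $c$-cost. By (7), the total saving is at most $LF$. Thus $D\le(2L+11)v\le3Lv$.

Using $Z'$ on the truthful profile gives $\Phi(x)\le\Phi(x')+10D$. In all cases, therefore,
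$$
F-F'\le30v. \tag{13}
$$

**Her own term.** Keep the parameter $F$ fixed. If $\delta\ge r$, her term in $W$ vanishes. Suppose $\delta<r$. Checking the three possible positions of $x_j$ relative to $x$ and $x+\sigma r$ gives
$$
\rho(x+\sigma r,x_j)\le2\rho(x,x_j)+100h_j .
$$
By convexity,
$$
\rho(x',x_j)\le(1+\delta/r)\rho(x,x_j)+100(\delta/r)h_j .
$$
Use the truthful set $B(x)$ in (8). Since $100Q\le F$, her new radius is at most $(1+\delta/r)v$. Her term in $W$ is then at most $(1-\delta^2/r^2)Kvr/F$.

In either case, her term falls by at least $Kvr/(4F)$.

**The other terms.** Let $j\ne i$ have $h_j>0$. By (9), her radius in the truthful profile is at most $101v$. Use the nonempty set $B(x_j)\setminus\{i\}$ in (8). This shows that $y_j$ grows by a factor of at most
$$
1+2/|B(x_j)|\le1+202v/F .
$$
Since $W(x,F)\le r$, these terms gain at most $202vr/F$ in total.

Now (12) follows from (13), because $K/4-202\ge60$.

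### 4.5 Small lies: $\delta<r/2$

Move the report along $u=x+\sigma t$ for $0\le t\le\delta$, and compute all radii with the fixed parameter $F$.

The agents' radii and $\Phi(u)$ are continuous and piecewise linear in $t$, and $|d\Phi(u)/dt|\le10$. We ignore the finitely many breakpoints and the times at which $u$ equals another report. "Ahead" means in direction $\sigma$, and "behind" means in the opposite direction.

At a given time $t$, use the following notation for the current profile:

- $w=v(u)$ and $R=r-t>r/2$.
- $N=|B(u)|$.
- $B^-$ is the set of members of $B(u)$ behind $u$, and $N^-=|B^-|$.
- $s=100$ if $\sigma=1$, and $s=1$ if $\sigma=-1$. Thus $\rho(u,z)=s|u-z|$ for $z$ behind $u$.

Summing over the current reports, including $i$'s, we have
$$
\sum_j(R-|u-x_j|)^+\le Q\le F/K. \tag{14}
$$
In particular, $w>R>r/2$. Define
$$
g=w-sRN^-/N .
$$
By (14),
$$
Ng\ge\sum_{j\in B^-}\big(w-\rho(u,x_j)\big)+(N-N^-)w-100Q .
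$$
The first two terms sum to at least $\max\{F,(N-N^-)w\}$. Since $100Q\le F/2$,
$$
Ng\ge\tfrac12\max\{F,(N-N^-)w\}. \tag{15}
$$

Lemma 5 shows that lying loses benefit at a rate proportional to $g$. Lemma 6 shows that the price can fall only while $g$ is large.

**Lemma 5.** $\dfrac{d}{dt}W(u,F)\le-\dfrac{Kg}{2F}<0$.

*Proof.* Keeping the set $B(u)$ fixed in (8) gives $dw/dt\le sN^-/N$. So her own term $KwR/F$ has derivative at most $-Kg/F$.

Let $j\ne i$ have $h_j>0$. By (8), $v(x_j)$ can increase only if $j$ is behind $u$ and $i\in B(x_j)$. Its derivative is then at most $100/|B(x_j)|$.

For such a $j$, we have $B^-\subseteq B(x_j)$. Indeed, if $l\in B^-$ lies between $x_j$ and $u$, then $\rho(x_j,x_l)\le\rho(x_j,u)<v(x_j)$. If $l$ lies behind $x_j$, then (9) gives
$$
\rho(x_j,x_l)=\rho(u,x_l)-\rho(u,x_j)<w-\rho(u,x_j)\le v(x_j).
$$

Put $E=\sum_{j\ne i}h_j\,\frac{d}{dt}v(x_j)$. There are two cases.

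- If $N^-\ge N/2$, then $E\le200Q/N\le400g/K$, by (11) and (15).
- If $N^-<N/2$, then $g\ge w/4$ by (15). Whenever $h_j>0$, (9) gives $v(x_j)\le150r+w\le301w$. Hence $E\le100Q\cdot301w/F\le120400\,g/K$.

In both cases $E\le g/2$. The other agents contribute $KE/F$ to the derivative, which proves the lemma. ∎

**Lemma 6.** If $g<4r/K$, then $d\Phi(u)/dt\ge0$.

*Proof.* We find a large group of agents behind $u$, and deduce that $i$'s center in the price computation is also behind $u$.

Put $a=w/s$ and $p=u-\sigma a$. Since $g<8w/K$, the definition of $g$ and (15) give
$$
R>(1-8/K)a,\qquad N>\frac{KF}{16w},\qquad N-N^-<\frac{16N}{K}. \tag{16}
$$
By the definition of $w$, for each $\eta\in(0,1)$,
$$
\text{at most }F/(\eta w)\text{ agents satisfy }\rho(u,x_j)\le(1-\eta)w. \tag{17}
$$
Take $\eta=0.001$. Then (16) and (17) show that at least $N/2$ agents lie within $0.001a$ of $p$.

Let $Z$ be a minimizer for $\Phi(u)$, and assign each agent to a $c$-nearest center in $Z$. Since $10\delta<F$,
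$$
(L-1)F\le\Phi(u)\le2LF .
$$
Applying (7) to $Z\cup\{p\}$ gives
$$
\tfrac N2\big(d(p,Z)-0.011a\big)\le2LF .
$$
By (16) and $w\le100a$, it follows that
$$
d(p,Z)\le(0.011+6400L/K)a\le0.02a .
$$
Choose $z_0\in Z$ within $0.02a$ of $p$.

Suppose, for a contradiction, that $i$'s center $z$ is at or ahead of $u$. For either value of $\sigma$, the inequality $c(u,z)\le c(u,z_0)$ gives $|z-u|\le0.102w$. Therefore
$$
0.98a\le|z-z_0|\le1.122w .
$$
Every client of $z$ is ahead of $z_0$ by at least $|z-z_0|/11$. So every client is ahead of $p$ by at least $0.06a$.

We count the clients of $z$ that lie at or behind $z$:

- Those behind $u$ satisfy $\rho(u,x_j)\le0.94w$.
- If $\sigma=1$, those in the closed interval between $u$ and $z$ satisfy the same bound.
- If $\sigma=-1$, then $a=w$, and the clients in that interval satisfy $R-|u-x_j|\ge w/2$. By (14), there are at most $F/w$ of them.

By (17) with $\eta=0.06$, the total is at most $18F/w$.

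Moving $z$ slightly ahead costs each of these clients at most 10 per unit of distance. It saves every other client of $z$ at least 1 per unit. Since $Z$ is optimal, $z$ has at most $11\cdot18F/w=198F/w$ clients in all.

Now delete $z$ and reassign its clients to $z_0$. Each pays at most $c(z,z_0)\le12w$ more. The total increase is at most $2376F<\Phi(u)$, contradicting (7).

Thus $i$'s center is strictly behind $u$. Moving $u$ slightly backward lowers the cost of $Z$, and hence lowers $\Phi(u)$. Since $t$ is not a breakpoint, $d\Phi(u)/dt\ge0$. ∎

To finish, let $\lambda$ be the total length of the times in $[0,\delta]$ at which $d\Phi(u)/dt<0$. Then
$$
(F-F')^+\le10\lambda/L\le\lambda\le F/2 .
$$
At those times, Lemma 6 gives $g\ge4r/K$. Integrating Lemma 5 yields
$$
W(x',F)\le W(x,F)-2r\lambda/F .
$$
This proves (12) and completes the proof of Theorem 3. ∎

## 5. What remains open

Imposition is unnecessary for a constant approximation with uniform opening costs. It is also unnecessary for the $k$-facility benchmark if the budget may grow by a constant factor, in expectation in general metrics and in every outcome on the line.

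The proofs do not give a constant ratio with exactly $k\ge4$ facilities, a hard $O(k)$ budget in general metrics, or a constant ratio for nonuniform opening costs.

## References

1. H. Aziz, S. Mackenzie and M. Suzuki. Anchoring for truthfulness: the Random-Anchor Volume mechanism for multi-facility location. arXiv:2608.16550, 2026.
2. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.
3. D. Fotakis and C. Tzamos. Winner-imposing strategyproof mechanisms for multiple facility location games. WINE 2010; *Theoretical Computer Science* 472, 2013.
4. D. Fotakis and C. Tzamos. Strategyproof facility location for concave cost functions. *Algorithmica* 76, 2016.
5. Y. Huang and S. H.-C. Jiang. The power of arrival times in random-order online facility location. arXiv:2607.10564, 2026.
6. J. Jia. Product gap mechanisms for multi-facility location. arXiv:2608.19633, 2026.
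7. P. Lu, X. Sun, Y. Wang and Z. A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. EC 2010.
8. Ma and Peng. Breaking the 4-approximation barrier in strategyproof two-facility location. arXiv:2608.09061, 2026.
9. R. R. Mettu and C. G. Plaxton. The online median problem. *SIAM J. Comput.* 32, 2003.
10. A. Meyerson. Online facility location. FOCS 2001.
11. G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
12. B. Peng and Z. G. Tang. Random-order online facility location beyond uniform opening costs. arXiv:2607.22496, 2026.
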